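\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\inv}{^{-1}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zee}{\mathbb Z}
\newcommand{\rat}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\calg}{\mathcal G}
\newcommand{\calh}{\mathcal H}

\title{The bottom conjecture for Hilbertian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
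\maketitle

\begin{abstract}
We prove the bottom conjecture of Fried and Jarden for all countable Hilbertian fields $K$: for almost all $\bar\si\in\gal(K)^e$, the fixed field of $\bar\si$ is a finite separable extension of no proper subfield. This was known for finitely generated $K$. We also show that the conjecture fails, for every $e$, over some uncountable Hilbertian fields.
\end{abstract}

\section{Introduction}

In this paper, we settle the bottom conjecture, a problem about the fixed fields of random automorphisms. Let $K$ be a Hilbertian field, and for $\bar\si\in\gal(K)^e$ let $\Fix(\bar\si)$ be its fixed field in the separable closure of $K$. Jarden showed that for almost all $\bar\si$, in the sense of the Haar measure, the absolute Galois group of this field is free on $e$ generators (\cite{J1}). When $K$ is countable the field is also almost surely pseudo-algebraically closed, so these fields are the standard examples of $e$-free PAC fields. Their finite extensions are well understood. The conjecture concerns their subfields. Say that a field $M$ has the \emph{bottom property} if there is no proper subfield $N$ of $M$ with $M/N$ finite and separable. Problem 18.7.8 of \cite{FJ} asks for a proof or disproof of the following statement.

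\begin{quote}
{\bf Bottom conjecture.} If $K$ is Hilbertian and $e\geq1$, then $\Fix(\bar\si)$ has the bottom property for almost all $\bar\si\in\gal(K)^e$.
\end{quote}

There are two earlier results. Haran's bottom theorem (\cite{FJ}, Theorem 18.7.7) rules out the subfields $N$ which contain $K$. Bary-Soroker (\cite{BS}) proved the conjecture when $K$ is finitely generated, using his classification of finite PAC extensions. To our knowledge the general case has remained open. The difficulty is that the automorphisms over $N$ need not preserve $K$, or any subfield of $K$ on which we have control. There may be continuum many candidates for them, and a countable union of null sets can only take into account their values on finitely many elements at a time.

We prove the conjecture for every countable Hilbertian field, in every characteristic and for every $e$ (Theorems \ref{thm2} and \ref{thm1}). We then show that countability cannot be omitted. If $K$ is a purely transcendental extension of $\rat\alg$ of uncountable transcendence degree, the set of $\bar\si$ for which $\Fix(\bar\si)$ has the bottom property has inner measure $0$ (Theorem \ref{uncountable}).

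Our starting point is the construction by Chatzidakis and Ramsey of measures on $e$-free PAC fields (\cite{CR}, 3.4--3.6). They fix one lift of a tuple of free generators, and multiply it by a Haar-random tuple from the kernel. Since the group is free, this produces a random homomorphism whose values on the generators are independent and uniform. We carry out their construction in Kummer towers instead of finite extensions. There it produces a random $p$-adic linear map, and finitely many values of an automorphism are enough to impose a condition of probability $0$ on this map. When $e\geq2$, it follows that the automorphisms over $N$ act on an open subgroup of $\la\bar\si\ra$ by inner automorphisms of $\la\bar\si\ra$. The last step of this deduction is modelled on arguments of Uchida (\cite{U}) and Jarden (\cite{J2}).

When $e=1$, the Kummer classes of $\la\si\ra$ carry too little information. We then have to show that the $p$-part of $\si$ does not acquire a $p$-th root, and is not inverted by an involution. We do so by adjoining a second random generator, and using the known structure of maximal pro-$p$ Galois groups on two generators.

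The plan of the paper is the following. Section 2 collects the facts we need on Hilbertian fields, Kummer theory and pro-$p$ groups. Section 3 treats the case $e\geq2$, and Section 4 the case $e=1$. In Section 5 we turn to perfect closures and to uncountable fields, and end with some questions.

\section{Preliminaries}

\begin{notation}
If $E$ is a field, $E^s$ is its separable closure and $\gal(E)=\gal(E^s/E)$. Subgroups of profinite groups are closed. Generation, commutator subgroups and cocycles are understood topologically. We write $S\ab$ for the abelianization of $S$, and $\hat F_e$ for the free profinite group on $e$ generators. Every profinite group carries its Haar probability measure, for which subgroups of infinite index are null. The $p$-part of an element $\gamma$ is denoted by $\gamma_p$.

If $M/N$ is finite and separable, then $M^s=N^s$, and $\gal(M)$ is an open subgroup of $\gal(N)$ of index $[M:N]$.
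\end{notation}

\begin{fact}\label{hilb}
(18.5.6, 18.6.1, 12.2.3 and 16.4.5 in \cite{FJ}) Let $K$ be Hilbertian.
\begin{enumerate}
\item For almost all $\bar\si\in\gal(K)^e$, the group $\la\bar\si\ra$ is free profinite with basis $\bar\si$.
\item If $K$ is countable, then $\Fix(\bar\si)$ is PAC for almost all $\bar\si$.
\item Let $L/K$ be finite separable, and let $f_1,\ldots,f_m\in L[\bar T,X]$ be separable in $X$ and irreducible over $L(\bar T)$. Then there is a tuple $\bar t$ in $K$ such that all $f_i(\bar t,X)$ are irreducible over $L$.
\item Finite split embedding problems over $K$ with abelian kernel are solvable. In particular, every iterated wreath product of copies of $\zee/p\zee$ is a Galois group over $K$.
\end{enumerate}
\end{fact}

\begin{fact}\label{AS}
(Artin--Schreier) Let $\iota\in\gal(N)$ be non-trivial and of finite order. Then $N$ has characteristic $0$, $\iota$ has order $2$ and inverts all roots of unity, and the centralizer of $\iota$ in $\gal(N)$ is $\la\iota\ra$.
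\end{fact}

\begin{para}\label{kummer}{\bf Kummer classes}.
Let $p$ be a prime different from the characteristic, and let $\theta$ be the $p$-adic cyclotomic character. If $J$ is a subgroup of an absolute Galois group and $y\neq0$ is fixed by $J$, the $p$-power roots of $y$ define a class $\kappa(y)$ in $H^1(J,\zee_p(1))$, and hence in $H^1(J,\rat_p(1))$. These classes are compatible with restriction. If $\tau$ normalizes $J$, then $\tau\kappa(y)=\kappa(\tau y)$.

For $J=\gal(L)$, the reduction of $\kappa(y)$ modulo $p$ is the class of $y$ in $L^\times/L^{\times p}$, and the torsion of $H^1(J,\zee_p(1))$ consists of classes of $p$-power roots of unity. Restriction to an open subgroup is injective on $H^1(J,\rat_p(1))$.
\end{para}

\begin{lem}\label{free}
Let $J$ be an open normal subgroup of $\hat F_e$, with quotient $Q$. Let $k$ be $\rat_p$, or $\ff_\ell$ with $\ell\nmid|Q|$, and let $T$ be a continuous one-dimensional representation of $\hat F_e$ over $k$. Then the $k[Q]$-module $H^1(J,T)$ is a quotient of $k[Q]^e$, and contains a copy of $k[Q]^{e-1}$.
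\end{lem}

\begin{proof}
Put $A=T\otimes k[Q]$. By Shapiro's lemma $H^1(J,T)=H^1(\hat F_e,A)$. A cocycle of $\hat F_e$ takes arbitrary values on the generators and is determined by them. So we have an exact sequence $A\to A^e\to H^1(J,T)\to0$. It is equivariant for the action of $Q$ by right multiplication, for which $A$ is the regular representation. The result follows, as $k[Q]$ is semisimple.
\end{proof}

\begin{para}\label{prop-p}{\bf Maximal pro-$p$ Galois groups}.
Let $E$ be a field which has characteristic $p$ or contains a primitive $p$-th root of unity. Let $E(p)$ be its maximal pro-$p$ Galois extension, and $P=\gal(E(p)/E)$. Each subgroup of $P$ is again a group of this form. We have the character $\theta:P\to1+p\zee_p$, which we take to be trivial in characteristic $p$. We put $P_1=P$ if $p$ is odd, and $P_1=\theta\inv(1+4\zee_2)$ if $p=2$. Thus $[P:P_1]\leq2$, and $\theta(P_1)$ is torsion-free.

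For $Z\leq P$ we write $Z^0=Z\cap\ker\theta$. If $Z^0$ is abelian, then $Z$ is metabelian.
\end{para}

\begin{fact}\label{two}
(See \cite{L}, \cite{W}, \cite{EQ}) Let $R\leq P$.
\begin{enumerate}
\item Every homomorphism $R\to\ff_p$ is the reduction of a cocycle $R\to\zee_p(\theta)$. In particular, $R\ab$ is torsion-free if $\theta(R)=1$.
\item Suppose that $R$ is generated by two elements. Then either $R\cap P_1$ is free pro-$p$ of rank at least $2$, or
$$gng\inv=n^{\theta(g)}\leqno{(*)}$$
for all $g\in R\cap P_1$ and $n\in R^0$. In the second case $R$ is metabelian.
\end{enumerate}
\end{fact}

We recall why this holds, since the case $p=2$ is often stated separately. In characteristic $p$, the group $R$ is free. Otherwise (1) is Kummer theory, and $H^2(R,\ff_p)$ is generated by cup products, by the Merkurjev--Suslin theorem (\cite{MS}).

If $R\leq P_1$, the cup product is alternating, so that $R$ is free or is a Demushkin group of rank $2$. A free group of rank at most $1$ satisfies $(*)$. A Demushkin group of rank $2$ has a presentation $\la a,b\mid bab\inv=a^u\ra$. By (1) a cocycle may take arbitrary values at $a$ and $b$, and this forces $\theta(a)=1$ and $\theta(b)=u$. This gives $(*)$.

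If $R\not\leq P_1$, then $p=2$. Let $E'$ be the fixed field of $R$, and $E''=E'(\sqrt{-1})$. If the norm from $E''$ to $E'$ is onto, all cup products vanish and $R$ is free. If not, the exact sequence $E'^\times/2\to E''^\times/2\to E'^\times/2$ shows that $R\cap P_1$ is generated by two elements, and the previous case applies to it.

\begin{fact}\label{coprime}
(Coprime action) In a profinite group, let $s$ be an element of finite order prime to $p$ which normalizes a pro-$p$ subgroup $D$. Let $C_D(s)$ be its centralizer in $D$.
\begin{enumerate}
\item If $D\to D'$ is an $s$-equivariant epimorphism, it maps $C_D(s)$ onto $C_{D'}(s)$.
\item The map $D\times C_D(s)\to sD$, $(u,g)\mapsto usgu\inv$, sends the Haar measure to the Haar measure. The $p$-part of $usgu\inv$ is $ugu\inv$.
\end{enumerate}
\end{fact}

For (2), note that in a finite group the prime-to-$p$ part of any element of $sD$ is $D$-conjugate to $s$, by the Schur--Zassenhaus theorem. So all fibres have size $|C_D(s)|$. One passes to the limit using (1).

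\section{Proof of the conjecture when $e\geq2$}

\begin{para}{\bf Setting and notation}.
In this section $K$ is a countable Hilbertian field and $e\geq2$. We fix a prime $p$ different from the characteristic, and put $T=\rat_p(1)$.
\end{para}

\begin{para}\label{lifts}{\bf Random lifts}.
Let $K'/K$ be finite separable, let $L/K'$ be finite Galois with group $Q$, and let $L_\infty=L(\mu_{p^\infty})$. Let $W$ be a finite-dimensional $\rat_p[Q]$-submodule of $H^1(\gal(L),T)$.

A tuple $\bar\si\in\gal(K')^e$ defines a homomorphism $\pi_{\bar\si}:\hat F_e\to\gal(K')$, through which $\hat F_e$ acts on $T$. Assume that the image of $\bar\si$ generates $Q$, and put
$$\calh=H^1\bigl(\pi_{\bar\si}\inv(\gal(L)),T\bigr).$$
Pulling back along $\pi_{\bar\si}$ gives an element $r_{\bar\si}$ of $\Hom_Q(W,\calh)$.

The module $\calh$ depends only on the restriction of $\bar\si$ to $L_\infty$. As in \cite{CR}, we therefore fix one such tuple $\bar\si^0$ and consider $\bar\si=(\nu_1\si^0_1,\ldots,\nu_e\si^0_e)$, where $\bar\nu$ is random in $\gal(L_\infty)^e$.
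\end{para}

\begin{prop}\label{generic}
Let $X$ be a proper Zariski closed subset of $\Hom_Q(W,\calh)$. Then $r_{\bar\si}\notin X$ for almost all $\bar\nu$.
\end{prop}

\begin{proof}
Put $A=W^*\otimes T$. Since $Q$ is finite and the coefficients have characteristic $0$, restriction gives isomorphisms
$$H^1(\gal(K'),A)\simeq\Hom_Q\bigl(W,H^1(\gal(L),T)\bigr),\qquad H^1(\hat F_e,A)\simeq\Hom_Q(W,\calh).$$
Let $c:\gal(K')\to A$ be a cocycle corresponding to the inclusion of $W$. Then $r_{\bar\si}$ corresponds to $c\circ\pi_{\bar\si}$. As $\hat F_e$ is free, $r_{\bar\si}$ is the image of $(c(\si_1),\ldots,c(\si_e))$ under a surjective linear map $A^e\to\Hom_Q(W,\calh)$ which does not depend on $\bar\nu$.

The group $\gal(L_\infty)$ acts trivially on $A$. So $c$ is a homomorphism on it, and $c(\si_i)=c(\nu_i)+c(\si_i^0)$. Moreover $H^1(\gal(L_\infty/L),T)=0$, because $\gal(L_\infty/L)$ is abelian and each of its non-trivial elements acts on $T$ by a scalar other than $1$. Hence no non-zero element of $W$ restricts to $0$ on $\gal(L_\infty)$. This means that the compact group $c(\gal(L_\infty))$ spans $A$, and so is a lattice in $A$.

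The tuple $(c(\si_i))_i$ is therefore uniformly distributed on a translate of a lattice in $A^e$. The zero set of a non-zero polynomial is null for this distribution.
\end{proof}

\begin{lem}\label{linear}
Let $\Lambda=\rat_p[Q]$, and let $\calh$ be a quotient of $\Lambda^e$ which contains a copy of $\Lambda$. Let $W$ be a finite-dimensional $\Lambda$-module, $Y\subset W$ a free submodule of rank $e+1$, and $B:Y\to W$ a $\rat_p$-linear map. Then every $r$ outside a proper Zariski closed subset of $\Hom_Q(W,\calh)$ has the following property: if $\tau:\calh\to\calh$ is $\rat_p$-linear and $\tau(rv)=r(Bv)$ for all $v\in Y$, then $\tau$ is multiplication by an element of $\Lambda$.
\end{lem}

\begin{proof}
Suppose first that $Bv\in\Lambda v$ for all $v\in Y$. Let $(v_i)$ be a basis of $Y$, and write $Bv_i=\alpha_iv_i$. For $a\in\Lambda$ and $i\neq j$ we have $B(av_i+v_j)=\beta(av_i+v_j)$ for some $\beta\in\Lambda$. Since $B(av_i)\in\Lambda v_i$, comparing coordinates gives $\beta=\alpha_j$ and $B(av_i)=\alpha_jav_i$. Taking $a=1$ shows that all $\alpha_i$ are equal to some $\alpha$. So $B$ is multiplication by $\alpha$. The condition $r(Y)=\calh$ is open and, by semisimplicity, non-empty. When it holds, $\tau$ must be multiplication by $\alpha$.

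Suppose now that $Bv\notin\Lambda v$ for some $v\in Y$, and consider the linear space of those $r$ which vanish on $\Lambda v$. In this space the condition $r(Y)=\calh$ is open and non-empty, because $Y/\Lambda v$ contains a copy of $\Lambda^e$. So is the condition $r(Bv)\neq0$, because $\calh$ contains every simple module. For $r$ satisfying both conditions, the map
$$Y\to\calh^2,\qquad w\mapsto(rw,rBw)$$
has rank greater than $\dim\calh$. This inequality thus defines a non-empty open subset of $\Hom_Q(W,\calh)$, and for $r$ in this subset no $\tau$ exists.
\end{proof}

\begin{lem}\label{indep}
Let $K'$, $L$ and $Q$ be as in \ref{lifts}. There are $y_0,\ldots,y_e\in L^\times$ such that the classes $\kappa(qy_i)$, for $q\in Q$ and $0\leq i\leq e$, are linearly independent in $H^1(\gal(L),T)$.
\end{lem}

\begin{proof}
Write $L=K'(a)$. Let $\Xi$ be a finite set of representatives, modulo $L^{\times p}$, of the $p$-power roots of unity of $L$. Apply Fact \ref{hilb}(3) to the polynomials
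$$X^p-\zeta\prod_{i,q}(T_i-qa)^{m_{i,q}},$$
where $\zeta\in\Xi$ and the integers $0\leq m_{i,q}<p$ are not all $0$. We obtain $t_i\in K$ such that, for $y_i=t_i-a$, the elements $qy_i$ are independent in $L^\times/\Xi L^{\times p}$.

A non-trivial relation between the $\kappa(qy_i)$ could be scaled to have coefficients in $\zee_p$, not all divisible by $p$. The corresponding combination would be torsion in $H^1(\gal(L),\zee_p(1))$. By \ref{kummer}, its reduction modulo $p$ would contradict the choice of the $t_i$.
\end{proof}

\begin{prop}\label{rigid}
For almost all $\bar\si\in\gal(K)^e$, the following holds. Let $H=\la\bar\si\ra$ and $M=\Fix(\bar\si)$, and let $M/N$ be finite separable. Let $J$ be an open subgroup of $H$ which is normal in $\gal(N)$. Then every $\tau\in\gal(N)$ acts on $H^1(J,T)$ as an element of $\rat_p[H/J]$.
\end{prop}

\begin{proof}
Consider the data consisting of $K'$, $L$, $Q$ as in \ref{lifts}, elements $y_i\in L^\times$ satisfying the conclusion of Lemma \ref{indep}, and arbitrary elements $y'_{i,q}\in L^\times$. As $K$ is countable, there are countably many such data. For each of them, let $Y$ be the span of the $\kappa(qy_i)$, and define $B$ on $Y$ by $B\kappa(qy_i)=\kappa(y'_{i,q})$. Let $W$ be the $\rat_p[Q]$-module generated by $Y$ and $B(Y)$.

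By Lemma \ref{free}, Lemma \ref{linear} applies. The rank conditions in its proof are Borel conditions on $\bar\si$, so we may use Proposition \ref{generic} on each coset of $\gal(L_\infty)^e$ and integrate. We conclude that for almost all $\bar\si$, the map $r_{\bar\si}$ has the property stated in Lemma \ref{linear} for every datum such that $\bar\si$ lies in $\gal(K')^e$ and generates $Q$. Fix such a $\bar\si$, which we may also assume to be a basis of $H$.

Let $N$, $J$ and $\tau$ be given, and put $Q=H/J$. Choose a finite extension $K_1\subset M$ of $K$ and a Galois extension $L_1/K_1$ with group $Q$ such that $\Fix(J)=L_1M$. Choose $y_i\in L_1$ by Lemma \ref{indep}, and put $y'_{i,q}=\tau(qy_i)$. Since $\tau$ normalizes $J$, these elements lie in $L_1M$. So they lie in $L=L_1K'$ for some finite extension $K'\subset M$ of $K_1$.

We still have $\gal(L/K')=Q$, and the $\kappa(qy_i)$ remain independent over $L$ by \ref{kummer}. We have thus obtained a datum. The isomorphism $\pi_{\bar\si}:\hat F_e\to H$ identifies $\calh$ with $H^1(J,T)$, and $r_{\bar\si}$ with restriction. In $H^1(J,T)$ we have $\tau\kappa(qy_i)=\kappa(y'_{i,q})$, that is, $\tau(r_{\bar\si}v)=r_{\bar\si}(Bv)$ for all $v\in Y$. Hence $\tau$ acts as an element of $\rat_p[Q]$.
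\end{proof}

\begin{thm}\label{thm2}
Let $K$ be a countable Hilbertian field and $e\geq2$. Then $\Fix(\bar\si)$ has the bottom property for almost all $\bar\si\in\gal(K)^e$.
\end{thm}

\begin{proof}
Take $\bar\si$ as in Proposition \ref{rigid}, with $H\simeq\hat F_e$, and let $M/N$ be finite separable. Put $\Gamma=\gal(N)$, and let $H_0$ be the intersection of the $\Gamma$-conjugates of $H$. Fix $\tau\in\Gamma$. We must show that $\tau\in H$. Below, $J$ ranges over the open subgroups of $H_0$ which are normal in $\Gamma$, and $Q=H/J$.

\medskip\noindent
{\bf Claim 1}. {\em For every $h\in H_0$, the elements $h$ and $\tau h\tau\inv$ are conjugate in $H$.}

\smallskip
The element $\tau$ acts on $H^1(J,T)$ as some $\alpha\in\rat_p[Q]$. This module is faithful over $\rat_p[Q]$ by Lemma \ref{free}. So $\alpha$ is a unit, and the image of $\tau h\tau\inv$ in $\rat_p[Q]$ equals $\alpha h\alpha\inv$. It follows that all characters of $Q$ agree on $h$ and $\tau h\tau\inv$, which are therefore conjugate in $Q$. As $J$ is arbitrary, the claim follows by compactness.

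\medskip\noindent
{\bf Claim 2}. {\em There is $h\in H$ such that $h\inv\tau$ centralizes $H_0$.}

\smallskip
Fix $J$ and a prime $\ell>|Q|$. The group $\Gamma/J$ acts on $V=J\ab/\ell$. By Claim 1, $V$ is the union of the subspaces $\{v\mid\tau v=qv\}$, for $q\in Q$. A vector space over $\ff_\ell$ is not a union of fewer than $\ell$ proper subspaces. So $q\inv\tau$ acts trivially on $V$ for some $q\in Q$. The commutator of $q\inv\tau$ with an element of $H_0/J$ lies in $H_0/J$ and acts trivially on $V$. Since $Q$ acts faithfully on $V$ by Lemma \ref{free}, this commutator is trivial. The claim again follows by compactness.

\medskip
The group $H_0$ is free of rank at least $2$, so has trivial centre. Its centralizer in $\Gamma$ is therefore finite. A non-trivial element of this centralizer would have finite order and commute with an infinite group, which Fact \ref{AS} excludes. Hence $\tau=h\in H$.
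\end{proof}

\section{Proof of the conjecture when $e=1$}

\subsection{Roots of random elements of pro-$p$ groups}

\begin{lem}\label{scalar}
Let $\Pi$ be a second countable pro-$p$ group. Let $\Pi_1$ be an open normal subgroup, all of whose open subgroups have torsion-free abelianization, and let $Z\leq\Pi_1$. Then almost every $g\in Z$ has the following property. If $x\in\Pi$ and $\varepsilon=\pm1$ satisfy $xgx\inv=g^\varepsilon$, and if $g\in S\leq Z$, then $x$ normalizes $S$ and acts on $S\ab$ by $\varepsilon$.
\end{lem}

\begin{proof}
Let $Y$ be an open subgroup of $\Pi_1$, and let $x$ normalize $Y$. Consider the homomorphism
$$Z\cap Y\to Y\ab,\qquad z\mapsto[xzx\inv]-\varepsilon[z].$$
As $Y\ab$ is torsion-free, its kernel is either all of $Z\cap Y$ or of infinite index. It depends only on $(Y,xY,\varepsilon)$, and there are countably many such triples. So almost every $g$ lies in none of the kernels of infinite index. Fix such a $g$, and let $x$, $\varepsilon$ and $S$ be as in the statement.

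Let $\tilde S$ be generated by the groups $x^jSx^{-j}$, $j\in\zee$. Take $Y=\tilde SU$, where $U\leq\Pi_1$ is open and normal in $\Pi$. Then $x$ normalizes $Y$, and $g$ lies in the corresponding kernel. This kernel is therefore $Z\cap Y$, and contains $S$. Since $\tilde S\ab$ is the inverse limit of these $Y\ab$, we get $[xsx\inv]=\varepsilon[s]$ in $\tilde S\ab$ for all $s\in S$.

The image of $S$ in $\tilde S\ab$ is thus stable under $x$, and so is all of $\tilde S\ab$. As $\tilde S$ is pro-$p$, this implies $S=\tilde S$.
\end{proof}

\begin{cor}\label{central}
With the same hypotheses, the following hold for almost all $g\in Z$.
\begin{enumerate}
\item If $g$ is a $p$-th power in $\Pi$, then $g$ is central in $Z$.
\item If $p=2$ and $g$ is conjugate in $\Pi$ to $g\inv$, then there is no $n\in Z$ such that $\la g,n\ra$ is free of rank $2$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $g$ be as in Lemma \ref{scalar}, let $n\in Z$, and put $S=\la g,n\ra$.

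(1) Write $g=x^p$. Then $x$ normalizes $S$ and acts trivially on $S\ab$. Put $S_2=[S,S]$ and $S_3=[S,S_2]S_2^p$. The group $S_2/S_3$ is generated by $[g,n]$, and $x$ acts trivially on it. We have $xnx\inv=nw$ for some $w\in S_2$. Hence
$$gng\inv=x^pnx^{-p}\equiv nw^p\equiv n\pmod{S_3}.$$
So $S_2=S_3$. As $S$ is pro-$p$, this forces $S_2=1$.

(2) Suppose that $xgx\inv=g\inv$ and that $S$ is free of rank $2$. Let $S'$ be the kernel of the map $S\to\zee/4\zee$ sending $g$ to $0$ and $n$ to $1$. Then $x$ acts by $-1$ on both $S\ab$ and $(S')\ab$. The first property gives $xnx\inv\in n\inv S'$. The second shows that $xnx\inv$ and $n$ act in the same way on $(S')\ab$. So $n^2$ acts trivially on $(S')\ab$. But $S'$ is free on $n^4$ and the $n^jgn^{-j}$, $0\leq j\leq3$, so $n^2$ moves the class of $g$.
\end{proof}

For the rest of this subsection, $P=\gal(E(p)/E)$ is as in \ref{prop-p}, with $E$ countable.

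\begin{lem}\label{metab}
A subgroup $Z$ of $P$ is metabelian in each of the following cases.
\begin{enumerate}
\item Some open subgroup of $Z$ is metabelian.
\item The pairs $(g,n)\in Z\times Z^0$ which satisfy $(*)$ form a set of positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $Z^0$ is abelian. By Fact \ref{two}(2), two elements of $Z^0$ either commute or form a basis of a free pro-$p$ group. In case (1) the second alternative cannot occur.

In general, this dichotomy shows that an element of $Z^0$ which commutes with an open subgroup of $Z^0$ is central in $Z^0$. Now assume (2). For fixed $n$, the elements $g$ satisfying $(*)$ form a subgroup of $Z$. By Fubini's theorem, this subgroup is open for a set of $n$ of positive measure. Each such $n$ commutes with an open subgroup of $Z^0$, and so is central. The centre of $Z^0$ is therefore open. Every element commutes with it, and hence is central.
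\end{proof}

\begin{defn}
An element $g$ of $P$ is \emph{special} if either
\begin{enumerate}
\item[(i)] $g=x^p$ for some $x\in P$, or
\item[(ii)] $p=2$, $\theta(g)=1$, and $xgx\inv=g\inv$ for some $x\in P$ with $x^2=1$.
\end{enumerate}
The special elements form a closed subset of $P_1$.
\end{defn}

\begin{prop}\label{special}
Let $Z\leq P$. If the special elements of $Z$ form a set of positive measure in $Z$, then $Z$ is metabelian.
\end{prop}

\begin{proof}
By Lemma \ref{metab}(1) we may assume that $Z\leq P_1$, so that $\theta(Z)$ is trivial or infinite. We will verify the hypothesis of Lemma \ref{metab}(2).

Suppose first that $\theta(Z)=1$. For a special $g\in Z$, the element $x$ of the definition satisfies $\theta(x)^p=1$. By Fact \ref{two}(1), we may apply Corollary \ref{central} to $\Pi=\ker(\theta^p)$ and $\Pi_1=\ker\theta$. For almost all special $g$ and for all $n\in Z$, we find that $\la g,n\ra$ is not free of rank $2$. So $(g,n)$ satisfies $(*)$, by Fact \ref{two}(2).

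Suppose now that $\theta(Z)$ is infinite. Then $Z^0$ is null in $Z$. So the set $B$ of $p$-th powers of elements of $P$ has measure $\beta>0$ in $Z$. For $(g,n)\in Z\times Z^0$, let $m(g,n)$ be the measure of $B$ in the group $\la g,n\ra$. This is the probability that $w(g,n)\in B$, where $w$ is a random element of the free pro-$p$ group on two letters.

With probability $1-1/p$, the exponent of the first letter in $w$ is a unit. In that case $w$ and the second letter form a basis. The map $(g,n)\mapsto(w(g,n),n)$ is then a bijection of $Z\times Z^0$, compatible with the finite quotients of $Z$, and so preserves the measure. By Fubini's theorem, the mean of $m$ is at least $(1-1/p)\beta$. The pairs with $m(g,n)>0$ and $\theta(g)\neq1$ therefore form a set of positive measure. It suffices to prove the following.

\medskip\noindent
{\bf Claim}. {\em For such a pair, $S=\la g,n\ra$ is not free of rank $2$.}

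\smallskip
Let $R$ be generated by $S$ and by all $x\in P$ such that $x^p\in S\setminus S^0$. Let $c:R\to\zee_p(\theta)$ be a cocycle which vanishes at $g$ and $n$, and hence on $S$. For $x$ as above,
$$0=c(x^p)=\bigl(1+\theta(x)+\cdots+\theta(x)^{p-1}\bigr)c(x).$$
The coefficient is non-zero because $\theta(x)^p\neq1$. So $c=0$. The module of cocycles thus embeds in $\zee_p^2$. By Fact \ref{two}(1) it maps onto $\Hom(R,\ff_p)$, and so $R$ is generated by two elements.

Assume that $S$ is free of rank $2$. Then $R$ is not metabelian, so $R\cap P_1$ is free by Fact \ref{two}(2). Its open subgroups are free, and we may apply Corollary \ref{central}(1) to $S\leq R\cap P_1\leq R$. As $S^0$ is null in $S$ and $m(g,n)>0$, the $p$-th powers of elements of $R$ have positive measure in $S$. So the centre of $S$ has positive measure. This is absurd, since it is trivial.
\end{proof}

\subsection{Finite overgroups of a random automorphism}

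\begin{lem}\label{over}
Let $\Gamma$ be an absolute Galois group with a proper open subgroup $\la\si\ra\simeq\hat\zee$, and let $p$ be a prime dividing its index. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\si_p=x^p$ for some $x$ in a pro-$p$ subgroup of $\Gamma$.
\item[(ii)] $p=2$, the characteristic is $0$, $\theta(\si_2)=1$, and $\si_2$ is inverted by an involution of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_p$ be a $p$-Sylow subgroup of $\Gamma$ containing $\si_p$. Then $\la\si_p\ra\simeq\zee_p$ is a proper open subgroup of $\Gamma_p$. Let $A\leq\la\si_p\ra$ be open and normal in $\Gamma_p$, and let $C$ be its centralizer in $\Gamma_p$. By Fact \ref{AS}, $C$ is torsion-free. Its centre has finite index, so its commutator subgroup is finite by Schur's theorem, and hence trivial. Thus $C\simeq\zee_p$. If $C\neq\la\si_p\ra$, we have (i).

Otherwise $\Gamma_p/C$ is a non-trivial finite $p$-subgroup of $\mathrm{Aut}(A)=\zee_p^\times$. So $p=2$, and every $x\in\Gamma_2\setminus C$ inverts $C$. As $x^2\in C$ commutes with $x$, we get $x^2=1$. The same applies to $x\si_2$. By Fact \ref{AS}, the characteristic is $0$ and $\theta(x)=\theta(x\si_2)=-1$. This gives (ii).
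\end{proof}

\begin{thm}\label{thm1}
Let $K$ be a countable Hilbertian field. Then $\Fix(\si)$ has the bottom property for almost all $\si\in\gal(K)$.
\end{thm}

\begin{proof}
We may restrict to those $\si$ with $\la\si\ra\simeq\hat\zee$. Fix a prime $p$, possibly equal to the characteristic. It is enough to rule out, almost surely, the subfields $N$ for which $\Fix(\si)/N$ is separable of finite degree divisible by $p$.

By Fact \ref{hilb}(4), $K$ has a finite Galois extension whose group $W$ is a $p$-group that is not metabelian. Choose a finitely generated subfield $F_1$ of $K$ such that this extension is $KL_1$, with $L_1/F_1$ Galois of group $W$.

Call a pair $(F_0,F)$ of finitely generated subfields of $K^s$ \emph{admissible} if $F/F_0$ is finite Galois and $F\supset F_1(\mu_p)$. There are countably many admissible pairs. For each one, put $\calg=\gal(F(p)/F_0)$. This group has the open normal pro-$p$ subgroup $\gal(F(p)/F)$, and hence has finitely many $p$-Sylow subgroups. Each of them is of the form considered in \ref{prop-p}. Let $B\subset\calg$ be the union of their sets of special elements. It is closed and invariant under conjugation.

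Suppose that $N$ is a subfield as above, and let $\Gamma=\gal(N)$. Since $\si$ fixes $F_1$, the $\Gamma$-conjugates of $F_1(\mu_p)$ generate a finitely generated field $F$, on which $\Gamma$ acts through a finite quotient. Let $F_0=F\cap N$. The pair $(F_0,F)$ is admissible, $\si$ fixes the finite extension $KF_0$ of $K$, and $\Gamma$ maps to $\calg$. By Lemma \ref{over}, the image of $\si_p$ lies in $B$. It therefore suffices to prove the following.

\medskip\noindent
{\bf Claim}. {\em Let $(F_0,F)$ be admissible, and let $G$ be the image of $\gal(KF_0)$ in $\calg$. Then $\{\gamma\in G\mid\gamma_p\in B\}$ is null in $G$.}

\smallskip
Suppose not. Let $G_1=G\cap\gal(F(p)/F)$, and choose a coset $\gamma G_1$ in which this set has positive measure. Put $D=\la\gamma_p,G_1\ra$, and let $s$ be the prime-to-$p$ part of $\gamma$. Then $D$ is an open pro-$p$ subgroup of $G$, the element $s$ has finite order and normalizes $D$, and $\gamma G_1\subset sD$. By Fact \ref{coprime}(2), $B$ has positive measure in $Z=C_D(s)$. So for some $p$-Sylow subgroup $P$ of $\calg$, the special elements of $P$ have positive measure in the open subgroup $Z\cap P$ of $Z$. By Proposition \ref{special}, $Z\cap P$ is metabelian.

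We now compare $Z$ with a group defined over $F_1$. Let $G^*$ be the image of $\gal(K)$ in the Galois group of $F_1(\mu_p)(p)$ over $F_1$. Let $P^*$ be the subgroup of $G^*$ which fixes $\mu_p$. It is a normal $p$-Sylow subgroup of $G^*$, and is a group as in \ref{prop-p}. Restriction gives a homomorphism $G\to G^*$ with open image. Let $s^*$ be the image of $s$, and put $Z^*=C_{P^*}(s^*)$.

The image of $D$ is open in $P^*$. By Fact \ref{coprime}(1), the image of $Z$ is open in $Z^*$. So $Z^*$ has an open metabelian subgroup, and is metabelian by Lemma \ref{metab}(1).

On the other hand $G^*$ maps onto $W$. As $W$ is a $p$-group, $P^*$ maps onto $W$ and $s^*$ maps to $1$. By Fact \ref{coprime}(1) again, $Z^*$ maps onto $W$. This contradicts the choice of $W$.
\end{proof}

\section{Extension to other fields}

\subsection{Perfect closures}

\begin{cor}
Let $K$ be a countable Hilbertian field and $e\geq1$. For almost all $\bar\si\in\gal(K)^e$, the fixed field of $\bar\si$ in $K\alg$ is a finite extension of no proper subfield.
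\end{cor}

\begin{proof}
The perfect closure of $K$ is countable and has the same absolute Galois group as $K$. It is Hilbertian: it is a union of purely inseparable extensions isomorphic to $K$, and separable irreducible polynomials remain irreducible in purely inseparable extensions. We may therefore apply Theorems \ref{thm2} and \ref{thm1} to it. A subfield of finite codegree in a perfect field is perfect, so the separability condition is automatic.
\end{proof}

\subsection{Uncountable fields}

Countability was used above to list the possible values of an automorphism on a finite tuple. We now show that this use is essential. Jarden and Shelah (\cite{JS}) found a comparable failure of Fact \ref{hilb}(2) over uncountable fields.

\begin{fact}\label{ee}
(\cite{JK}; 20.4.2 and 20.4.4 in \cite{FJ}) The perfect $e$-free PAC fields form an elementary class. Any two of them which contain $\rat\alg$ are elementarily equivalent.
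\end{fact}

\begin{fact}\label{prc}
(\cite{G}, \cite{J3}, \cite{P}) Let $k$ be a countable Hilbertian field and $\iota\in\gal(k)$ an involution. For almost all $\bar\rho\in\gal(k)^m$, the conjugates $\rho_j\iota\rho_j\inv$ generate the free profinite product of $m$ groups of order $2$, and their fixed field $N$ is pseudo real closed. In particular $N(\sqrt{-1})$ is PAC.
\end{fact}

\begin{thm}\label{uncountable}
Let $K=\rat\alg(t_i\mid i\in I)$, where $I$ is uncountable and the $t_i$ are algebraically independent. Let $e\geq1$. Then $K$ is Hilbertian, and every measurable subset of $\gal(K)^e$ of positive measure contains a tuple $\bar\si$ such that $\Fix(\bar\si)$ is a quadratic extension of a subfield.
\end{thm}

\begin{proof}
The field $K$ is Hilbertian because it is a field of rational functions. Apply Fact \ref{prc} with $m=e+1$ to $k=R(t)$, where $R$ is the field of real algebraic numbers. Let $N'$ be one of the resulting fields, and $M'=N'(\sqrt{-1})$. The group $\gal(M')$ is the kernel of the map from the free product to $\zee/2\zee$ which is non-trivial on each factor. This kernel is free of rank $e$. So $M'$ is an $e$-free PAC field containing $\rat\alg$, with $[M':N']=2$.

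Let $X\subset\gal(K)^e$ have positive measure. The Haar measure is completion regular (\cite{H}, \S64), so $X$ contains a Baire set of positive measure. Membership in a Baire set depends only on the restrictions to countably many finite extensions of $K$. Hence there is a countable non-empty $I_0\subset I$ such that, with $K_0=\rat\alg(t_i\mid i\in I_0)$, the set $X$ contains the inverse image of a set $X_0\subset\gal(K_0)^e$ of positive measure. By Fact \ref{hilb}, we may choose $\bar\si^0\in X_0$ whose fixed field $M_0$ is $e$-free PAC.

By Fact \ref{ee}, $M_0\equiv M'$. By compactness and the L\"owenheim--Skolem theorems, the pair $(M',N')$ has an elementary extension $(M,N)$ of cardinality $|I|$ such that $M_0$ embeds elementarily in $M$. We regard $M_0$ as a subfield of $M$. Then $[M:N]=2$, the field $M$ is $e$-free, and $M/M_0$ is regular. The restriction map $\gal(M)\to\gal(M_0)$ is thus an epimorphism between groups isomorphic to $\hat F_e$, and so is an isomorphism. Let $\bar\si$ be the lift of $\bar\si^0$. It generates $\gal(M)$.

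As $M_0$ is countable, $M$ has transcendence degree $|I|$ over $M_0$. Identify a transcendence basis with $(t_i\mid i\in I\setminus I_0)$. Then $K\subset M$, and we may identify $M\alg$ with $K\alg$ over $K_0\alg$. The tuple $\bar\si$ belongs to $\gal(K)^e$ and restricts to $\bar\si^0$. So $\bar\si\in X$, and $\Fix(\bar\si)=M$ is quadratic over $N$.
\end{proof}

\begin{para}{\bf Some questions}.\\[0.05in]
$\bullet$ Which uncountable Hilbertian fields satisfy the bottom conjecture? Does $\mathbb C(t)$?\\
$\bullet$ Over an arbitrary Hilbertian field, do the tuples whose fixed field has the bottom property form a set of outer measure $1$?\\
$\bullet$ Do the pseudo real closed fields of Fact \ref{prc} almost surely have the bottom property?
\end{para}

\end{document}
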